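\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\esp}{{\mathbb E}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dn}{\mathsf d_n}
\newcommand{\cJ}{\mathcal J_n}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title{The exact range of the tail empirical process with random levels for long memory stochastic volatility sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the tail empirical process with random levels of a long memory stochastic volatility sequence to be close, in total variation, to that of an i.i.d.\ sample. For exponential volatility driven by a nondegenerate Gaussian sequence with square summable correlations, this closeness holds for every noise distribution and every intermediate number of extremes, with no bias or second order condition. For stronger memory we find the exact range of levels, and beyond it a non-Gaussian limit for the Hill estimator. For other volatility functions, long memory can be visible at every Hurst index $H>1/2$, even when the marginal tail is exactly Pareto.
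\end{abstract}

\section{Introduction}
The aim of this paper is to find the levels at which the tail empirical process of a long memory stochastic volatility sequence, computed with a random threshold, behaves as if the data were independent. For this model the process was first studied by Kulik and Soulier \cite{KS}. Leverage was added in \cite{BIK} and a sequential version in \cite{BGK}; see also \cite[Section 16.3]{KSbook}. Long memory linear processes, which behave differently, are treated in \cite{SOS}.

We work with the model of \cite{KS},
\[
Y_j=\sigma(X_j)Z_j,\qquad j\in\mathbb Z .
\]
Here $\sigma\ge0$ is measurable, $\{Z_j\}$ is i.i.d., and $\{X_j\}$ is a stationary standard Gaussian sequence, independent of $\{Z_j\}$, with correlations $\rho_j$. Long memory means that
\begin{equation}\label{eq:lrd}
\rho_j=j^{2H-2}\ell_0(j),\qquad j\ge1,
\end{equation}
with $H\in(1/2,1)$ and $\ell_0$ slowly varying. The case $\sigma(x)=e^{\tau x}$ is the LMSV model of econometrics.

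Let $F$ be the distribution function of $Y_1$ and $Y_{1:n}\le\dots\le Y_{n:n}$ the order statistics. Throughout, $k=k_n$ is intermediate, that is, $k\to\infty$ and $k/n\to0$, and $u_n$ is defined by $\bar F(u_n)=k/n$. For $s\ge0$ put
\[
\hat T_n(s)=\frac1k\sum_{j=1}^n1_{\{Y_j>(1+s)Y_{n-k:n}\}},\qquad
T_n(s)=\frac{\bar F((1+s)u_n)}{\bar F(u_n)} .
\]
If $\bar F$ is regularly varying with index $-\alpha$, then $T_n(s)\to T(s)=(1+s)^{-\alpha}$.

Theorem 2.6 of \cite{KS} states that $\sqrt k(\hat T_n-T)$ converges weakly to $B\circ T$, where $B$ is a Brownian bridge, just as for i.i.d.\ data. It requires a second order condition on the noise with rate function $\eta^*$ (Assumption (SO) below), conditions on Hermite ranks and on the moments of $\sigma(X_1)$, and
\begin{equation}\label{eq:KSbias}
\sqrt k\,\eta^*(u_n)\to0 .
\end{equation}
The later results on this process that we know of are also weak limit theorems under a second order condition on the noise and a condition of negligible bias. They are usually summarised by saying that random levels remove long memory.

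We examine this principle in a strong form. Knowing $\hat T_n$ amounts to knowing the ratios $Y_{n-i+1:n}/Y_{n-k:n}$, $1\le i\le k$. Let
\begin{quote}
$\dn(k)$ be the total variation distance between the law of these ratios and their law for an i.i.d.\ sample of size $n$ from $F$.
\end{quote}
If $\dn(k)\to0$, every distributional limit theorem for a scale invariant statistic of the $k+1$ largest observations carries over from the i.i.d.\ case. This covers $\hat T_n$ in any weighted norm and the Hill estimator.

In Section~\ref{sec:random} we give a necessary and sufficient condition for $\dn(k)\to0$, valid for general $\sigma$ under a smoothness assumption. In Section~\ref{sec:exp} we show that for the LMSV model with $\sum_j\rho_j^2<\infty$, in particular for $H<3/4$, the principle holds for \emph{every} noise and \emph{every} intermediate $k$. Square summability is necessary, and when it fails we obtain the exact range of $k$. With Student noise, the exponential is the only nonconstant monotone volatility function for which the principle holds at all levels. The Hill estimator is discussed in Section~\ref{sec:Hill}. In Section~\ref{sec:soc} we recover the theorem of \cite{KS} in total variation, under weaker hypotheses, and extend its range.

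To compare the ranges, suppose that $\eta^*(z)\asymp z^{-\alpha\beta}$ with $\beta>0$, and ignore slowly varying factors. The admissible values are $k\ll n^{\vartheta}$ with the following exponents.
\begin{center}
\begin{tabular}{l|l}
\cite[Theorem 2.6]{KS} & $\vartheta=2\beta/(2\beta+1)$\\
general $\sigma$, Theorem \ref{thm:SO}(ii) & $\vartheta=(2\beta+2(1-H))/(2\beta+1)$\\
LMSV with $H>3/4$ & $\vartheta=(2\beta+4(1-H))/(2\beta+1)$\\
LMSV with $H<3/4$ & $\vartheta=1$
\end{tabular}
\end{center}
The last three exponents are sharp. Outside the range \eqref{eq:KSbias} the process must be centred at $T_n$, as it must for i.i.d.\ data.

Several ideas are borrowed. Conditioning on the Gaussian sequence and expanding in Hermite polynomials is the method of \cite{KS}, which goes back to \cite{DT}. That estimating a location removes the first Hermite term of an ordinary empirical process, with a transition at $H=3/4$, is known from \cite{BG,Kulik}. Total variation approximations for i.i.d.\ extremes are developed in \cite{Reiss}. Lemma~\ref{lem:poisson} is a variant of the Poisson approximation bounds in \cite{Roos}, and its proof is in the spirit of the $\chi^2$ computations in \cite{ZH,HN}. Our lower bound uses Neyman's device of a score orthogonal to a nuisance parameter.

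\section{Results}
\subsection{Random levels}\label{sec:random}
We use the logarithmic scale. Let $V_j=\log Y_j$, with $V_j=-\infty$ if $Y_j\le0$, and let $(X,Z,V)$ be a generic copy of $(X_j,Z_j,V_j)$. Put $\Lambda(v)=\pr(V>v)$ and $a_n=\log u_n$. In all our results $V$ has a positive density $f$ on a half-line $(v_0,\infty)$, and we write
\[
\langle g,h\rangle_a=\int_a^\infty g(v)h(v)f(v)\dd v,\qquad \|g\|_a^2=\langle g,g\rangle_a .
\]
Let $H_m$ be the monic Hermite polynomials and define
\[
\bar H_m=\frac1n\sum_{j=1}^nH_m(X_j),\qquad h_m(v)=\esp[H_m(X)\mid V=v].
\]
When $f$ is smooth, let $\psi_m=(-1)^mf^{(m)}/f$.

\paragraph{Assumption (N)} One of the following nondegeneracy conditions holds.
\begin{enumerate}
\item[(N1)] The spectral measure of $\{X_j\}$ dominates a positive multiple of Lebesgue measure on $[-\pi,\pi]$.
\item[(N2)] On some half-line $(v_0,\infty)$, the law of $V$ given $X$ has a density $K(X,v)f(v)$, and $\esp\|K(X,\cdot)\|_{v_0}^2<\infty$.
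\end{enumerate}
Condition (N1) puts no restriction on $\sigma$ or $Z$. It holds for fractional Gaussian noise and FARIMA$(0,H-1/2,0)$ sequences. Condition (N2) puts no restriction on $\rho$. It follows from the hypotheses of \cite[Theorem 2.6]{KS}; see Theorem~\ref{thm:SO}.

\paragraph{Assumption (S)} On some half-line $(v_0,\infty)$ we have $f\ge c_0\Lambda>0$ for a constant $c_0>0$, the functions $fh_m$, $m\ge0$, are infinitely differentiable, and $(fh_m)^{(j)}/f\in L^r(f\dd v)$ for all $m,j\ge0$ and $r<\infty$.

\medskip
Lemma~\ref{lem:S} verifies (S) in two cases. The first is the LMSV model with a noise that need not be smooth. The second is an arbitrary $\sigma$ with Student noise and Breiman's moment condition.

Under \eqref{eq:lrd} and (S), let $p=\lfloor1/(2-2H)\rfloor$ and
\[
\Gamma_n(t)=\sum_{m=1}^p\frac{\bar H_mh_m-t^m\psi_m}{m!} .
\]
With probability tending to one, the polynomial equation $\langle\Gamma_n(t),\psi_1\rangle_{a_n}=0$ has a real root. Let $t_n$ be the real root nearest to zero (and $t_n=0$ if there is none), and put
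\[
\cJ=n\|\Gamma_n(t_n)\|_{a_n}^2 .
\]

\begin{thm}\label{thm:general}
Assume \eqref{eq:lrd}, {\rm(N)} and {\rm(S)}. For every intermediate sequence $k$,
\begin{enumerate}[(i)]
\item $\dn(k)\to0$ if and only if $\cJ\to0$ in probability;
\item $\dn(k)\to1$ if and only if $\cJ\to\infty$ in probability.
\end{enumerate}
\end{thm}

\subsubsection*{Remarks}
\begin{enumerate}[-]
\item The variable $\cJ$ measures the part of the long memory fluctuation of the tail that no change of scale can imitate.
\item If $H<3/4$, then $p=1$ and $\cJ=n\bar H_1^2\min_c\|h_1-c\psi_1\|_{a_n}^2$. The criterion in (i) becomes $n\rho_n\min_c\|h_1-c\psi_1\|_{a_n}^2\to0$.
\item No assumption is made on Hermite ranks, and $\bar F$ need not be regularly varying. We do not treat leverage, and we prove necessity only under (S).
\end{enumerate}

\subsection{Exponential volatility}\label{sec:exp}
If $\sigma(x)=e^{\tau x}$ and $\pr(Z>0)>0$, then $f$ is positive and smooth on $\mathbb R$, whatever the law of $Z$. Define
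\[
\cI(a)=\min_{c\in\mathbb R}\int_a^\infty\frac{(f''+cf')^2}{f}\dd v,\qquad \Sigma_n=\sum_{|j|<n}\rho_j^2 .
\]

\begin{thm}\label{thm:exp}
Let $\sigma(x)=e^{\tau x}$ with $\tau>0$, let $\pr(Z>0)>0$, and assume {\rm(N)}.
\begin{enumerate}[(i)]
\item If $\sum_j\rho_j^2<\infty$, then $\dn(k)\to0$ for every intermediate sequence $k$.
\item Assume \eqref{eq:lrd} and
\begin{equation}\label{eq:PD}
\limsup_{y\to\infty}\bar F(\lambda y)/\bar F(y)<1\quad\text{for some }\lambda>1 .
\end{equation}
Then $\dn(k)\to0$ if and only if $\Sigma_n\cI(a_n)\to0$, and $\dn(k)\to1$ if and only if $\Sigma_n\cI(a_n)\to\infty$. If $\sum_j\rho_j^2=\infty$, the second case occurs for some intermediate $k$.
\end{enumerate}
\end{thm}

Under (N1), the noise in part (i) is arbitrary: it may be discrete, light tailed, or outside every domain of attraction. Condition \eqref{eq:PD} only excludes tails that are extremely heavy at some scales. It holds whenever $\bar F$ is regularly varying with negative index. The next result shows that the exponential function is exceptional.

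\begin{thm}\label{thm:rigid}
Assume \eqref{eq:lrd} and {\rm(N)}. Let $Z$ have Student's distribution with $\alpha$ degrees of freedom. Let $\sigma$ be positive, monotone and nonconstant, with $\esp[\sigma^{\alpha+\epsilon}(X)]<\infty$ for some $\epsilon>0$. Then $\dn(k)\to0$ for every intermediate $k$ if and only if $\log\sigma$ is affine and $\sum_j\rho_j^2<\infty$.
\end{thm}

\subsection{Tail index estimation}\label{sec:Hill}
Let $\gamma=1/\alpha$. The Hill estimator and its natural centring are
\[
\hat\gamma_n=\frac1k\sum_{i=1}^k\log\frac{Y_{n-i+1:n}}{Y_{n-k:n}},\qquad
\gamma_n=\int_0^\infty\frac{T_n(s)}{1+s}\dd s .
\]

\begin{cor}\label{cor:weak}
Suppose that $f(v)/\Lambda(v)\to\alpha\in(0,\infty)$ as $v\to\infty$ and that $\dn(k)\to0$. Then $\sqrt k(\hat T_n-T_n)$ converges weakly to $B\circ T$ in $D([0,\infty))$, and $\sqrt k(\hat\gamma_n-\gamma_n)$ converges weakly to $\mathcal N(0,\gamma^2)$.

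In particular, in the setting of Theorem~\ref{thm:exp}(i), both limits hold for every intermediate $k$ as soon as $\bar F$ is regularly varying with index $-\alpha$.
\end{cor}

Beyond the range of Theorem~\ref{thm:exp}, the Hill estimator itself detects the memory. Suppose that, as $z\to\infty$,
\begin{equation}\label{eq:Hall}
\pr(Z>z)=c_1z^{-\alpha}+(c_2+o(1))z^{-\alpha(1+\beta)},\qquad c_1,\beta>0,\quad c_2\ne0 .
\end{equation}
Let $\delta_n=\bar H_2-\bar H_1^2$, which is the sample variance of $X_1,\dots,X_n$ minus one. For $H>3/4$, the pair $(\rho_n^{-1/2}\bar H_1,\rho_n^{-1}\bar H_2)$ converges weakly to a Gaussian and a Rosenblatt variable defined on the same Wiener space \cite{BT}. Hence $\delta_n/\rho_n$ has a weak limit $\Delta_H$. This limit is a constant plus a nonzero element of the second Wiener chaos, so it is not Gaussian.

\begin{thm}\label{thm:Hill}
Let $\sigma(x)=e^{\tau x}$ with $\tau>0$. Assume \eqref{eq:lrd} with $H>3/4$, {\rm(N)} and \eqref{eq:Hall}. Then $\dn(k)\to0$ if and only if $k\rho_n^2(k/n)^{2\beta}\to0$. If $k\rho_n^2(k/n)^{2\beta}\to\infty$, then
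\[
\frac{\hat\gamma_n-\gamma_n}{\rho_n(\gamma_n-\gamma)}\quad\text{converges weakly to}\quad\frac{\tau^2\alpha^2\beta(1+\beta)}2\,\Delta_H .
\]
\end{thm}

\subsection{Second order conditions}\label{sec:soc}
We now allow a general $\sigma$ without (S), under the assumption used in \cite{KS}.

\paragraph{Assumption (SO)} For all $z>0$,
\[
\pr(Z>z)=cz^{-\alpha}\exp\int_1^z\frac{\eta(s)}{s}\dd s,\qquad |\eta|\le C\eta^* .
\]
The function $\eta^*$ is bounded, nonincreasing, tends to zero, and is regularly varying with index $-\alpha\beta\le0$.

\medskip
Put $\varrho_n=n^{-1}\sum_{|j|<n}|\rho_j|$. Under \eqref{eq:lrd}, $\varrho_n\asymp\rho_n$.

\begin{thm}\label{thm:SO}
Assume {\rm(SO)}, $\sum_j|\rho_j|^{p+1}<\infty$ for some integer $p\ge0$, and $0<\esp[\sigma^{\alpha(1+\beta)+\epsilon}(X)]<\infty$ for some $\epsilon>0$. Assume also either {\rm(N1)} or $\esp[\sigma^{2\alpha+\epsilon}(X)]<\infty$; the latter implies {\rm(N2)}. Then $f(v)/\Lambda(v)=\alpha+O(\eta^*(e^v))$, and $\dn(k)\to0$ in each of the following cases:
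\begin{enumerate}[(i)]
\item $k\,\eta^*(u_n)^2\to0$;
\item $\eta$ is differentiable, $|z\eta'(z)|\le C\eta^*(z)$ for $z>0$, and $k\varrho_n\eta^*(u_n)^2\to0$.
\end{enumerate}
\end{thm}

The estimate of $f/\Lambda$ gives $\|T_n-T\|_\infty+|\gamma_n-\gamma|=O(\eta^*(u_n))$. Thus case (i) and Corollary~\ref{cor:weak} contain Theorem 2.6 and Corollary 2.7 of \cite{KS}. Their Hermite rank assumption is not needed, and their moment of order $2\alpha(1+\beta)+\epsilon$ is lowered to $\max\{2\alpha,\alpha(1+\beta)\}+\epsilon$.

In the LMSV model, a bias condition on the observable distribution $F$ is enough for every $H$. Let
\[
A(u)=\sup_{y\ge u}\ \sup_{1\le t\le2}\left|\frac{\bar F(ty)}{\bar F(y)}-t^{-\alpha}\right| .
\]

\begin{cor}\label{cor:bias}
Let $\sigma(x)=e^{\tau x}$ with $\tau>0$. Assume \eqref{eq:lrd} and {\rm(N)}, and let $\bar F$ be regularly varying with index $-\alpha<0$. If $(k/n)\Sigma_nA(u_n)^{2-\epsilon}\to0$ for some $\epsilon\in(0,1)$, then $\dn(k)\to0$. This is the case whenever $\sqrt kA(u_n)$ is bounded.
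\end{cor}

\paragraph{Examples} Both examples assume \eqref{eq:lrd}. In both, the tail of $F$ is exactly Pareto, so that $T_n=T$ and there is no bias. They are verified in Section~\ref{sec:examples}.

(a) Let $\beta>0$ and $\alpha'=\alpha(1+\beta)$. Define $x_0$ by $\pr(X\le x_0)=e^{\alpha'}\pr(X>x_0)$, and let $\sigma(x)=\exp(1_{\{x>x_0\}})$. Let $\pr(Z>z)$ be smooth, equal to one near zero, and equal to $z^{-\alpha}+z^{-\alpha'}\sin(\pi\log z)$ for large $z$. Then
\[
\dn(k)\to0\iff k\rho_n(k/n)^{2\beta}\to0 .
\]
If the quantity on the right tends to infinity, then $\sqrt k\|\hat T_n-T\|_\infty\to\infty$ in probability. So Theorem~\ref{thm:SO}(ii) is sharp. Moreover, for general $\sigma$, no bias condition on $F$ alone can ensure the conclusion of \cite[Theorem 2.6]{KS}.

(b) The introduction of \cite{KS} leaves open whether random levels also remove long memory for heavy tailed subordinated Gaussian sequences. Assume (N1) and let $Z=1$ and $\sigma=(1-\Phi)^{-1/\alpha}$, where $\Phi$ is the standard normal distribution function. Then
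\[
\dn(k)\to0\iff k\rho_n/\log(n/k)\to0 .
\]
In the sense of total variation, the answer is therefore negative for every $H>1/2$.

\section{Proofs}
Constants $C$ may change from line to line. We write $n^{o(1)}$ for a deterministic sequence that is $O(n^\epsilon)$ for every $\epsilon>0$. The standard normal density is $\phi$. We put $U=\log\sigma(X)$ and $\Lambda_0(w)=\pr(Z>e^w)$, and $f_0=-\Lambda_0'$ when this density exists.

\subsection{Gaussian long memory sequences}
The variables $\bar H_m$, $m\ge1$, are centred and uncorrelated, with
\begin{equation}\label{eq:var}
\var(\bar H_m)=\frac{m!}{n^2}\sum_{i,j=1}^n\rho_{i-j}^m\le m!\,\varrho_n .
\end{equation}
If $\sum_j|\rho_j|^{p+1}<\infty$, H\"older's inequality gives $\varrho_n=O(n^{-1/(p+1)})$. By Jensen's inequality, $h_m(V)$ has moments of all orders and $\esp[h_m^2(V)]\le m!$.

Under \eqref{eq:lrd} we put $\kappa=1-H$ and $p=\lfloor1/(2\kappa)\rfloor$. Then $(p+1)\kappa>1/2$, so $\sum_j|\rho_j|^{p+1}<\infty$, and
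\begin{equation}\label{eq:orders}
\bar H_m=O_P(n^{-m\kappa+o(1)}),\qquad 1\le m\le p .
\end{equation}
The variable $\bar H_1$ is Gaussian with variance of order $\rho_n$.

\begin{lem}\label{lem:delta}
Under \eqref{eq:lrd} with $H\ge3/4$, both $|\delta_n|\sqrt{n/\Sigma_n}$ and its reciprocal are tight.
\end{lem}
\begin{proof}
We have $\var(\bar H_2)\asymp\Sigma_n/n$ and $\var(\bar H_1^2)=2\var(\bar H_1)^2$. By \eqref{eq:var} and Karamata's theorem,
\[
\frac{\var(\bar H_1^2)}{\var(\bar H_2)}\to\frac{4H-3}{H^2(2H-1)}=1-\frac{(1-H)^2(2H+3)}{H^2(2H-1)}<1 .
\]
Hence $\esp[\delta_n^2]\asymp\Sigma_n/n$. A polynomial $P$ of degree two in Gaussian variables satisfies $\pr(|P|\le\epsilon\,\esp^{1/2}[P^2])\le C\sqrt\epsilon$, with $C$ absolute \cite{CW}. Apply this to $\delta_n$.
\end{proof}

\subsection{Decomposition of the exceedances}
\begin{lem}\label{lem:poisson}
Let $\nu$ be a finite measure on $\mathbb R$. Let $N$ be a sum of $n$ independent point processes, the $j$th having at most one point and intensity measure $q_j\dd\nu$. Put
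\[
\theta=\sum_j\int q_j^2\dd\nu,\qquad \Delta=\int\Big(\sum_jq_j-1\Big)^2\dd\nu .
\]
If $\theta<1/2$, the total variation distance $d$ between $N$ and a Poisson process with intensity $\nu$ satisfies $1+4d^2\le(1-2\theta)^{-1/2}e^{2\Delta}$.
\end{lem}
\begin{proof}
Counts in a suitable refining sequence of finite partitions generate the $\sigma$-field of point configurations. So it suffices to bound the $\chi^2$ divergence of the counts in a finite partition $(E_l)$ with $\nu_l=\nu(E_l)>0$. Put $q_{jl}=\int_{E_l}q_j\dd\nu$. The count vector of $N$, with law $\pi$, has generating function $G(z)=\prod_j(1+\sum_lq_{jl}(z_l-1))$.

Let $z_l$ be independent complex Gaussian variables with densities proportional to $e^{-\nu_l|z|^2}$. The monomials in $(z_l)$ are orthogonal and $\esp|z_l|^{2x}=x!/\nu_l^x$. Therefore
\begin{align*}
1+\chi^2&=e^{\sum_l\nu_l}\sum_x\pi(x)^2\prod_l\frac{x_l!}{\nu_l^{x_l}}=e^{\sum_l\nu_l}\,\esp|G(z)|^2\\
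&=\esp\Big[|G(\mathbf 1+z)|^2e^{-2\operatorname{Re}\sum_l\nu_lz_l}\Big],
\end{align*}
the last step being the change of variables $z\mapsto\mathbf 1+z$.

Put $\xi_j=\sum_lq_{jl}z_l$ and $\xi=\sum_j\xi_j-\sum_l\nu_lz_l$. Since $|1+\xi_j|^2\le\exp(2\operatorname{Re}\xi_j+|\xi_j|^2)$,
\[
1+\chi^2\le\esp^{1/2}\big[e^{2\sum_j|\xi_j|^2}\big]\ \esp^{1/2}\big[e^{4\operatorname{Re}\xi}\big].
\]
By the Cauchy--Schwarz inequality, $\sum_j\esp|\xi_j|^2\le\theta$ and $\esp|\xi|^2\le\Delta$. Each $|\xi_j|^2$ is exponentially distributed, so the first expectation is at most $(1-2\theta)^{-1}$ by Jensen's inequality. The second is at most $e^{4\Delta}$. Finally, the squared total variation distance is at most $\chi^2/4$.
\end{proof}

For the rest of this subsection, assume (N) and $\sum_j|\rho_j|^{p+1}<\infty$. Put
\[
L_n=\sum_{m=1}^p\frac{\bar H_mh_m}{m!},\qquad \lambda_n=\max(1+L_n,1/2).
\]
We have $|\lambda_n-1|\le|L_n|$ and $|\lambda_n-1-L_n|\le2^{r-1}|L_n|^r$ for every $r\ge1$. Taking $r$ large gives
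\begin{equation}\label{eq:trunc}
n\|\lambda_n-1-L_n\|_{v_0}^2=o_P(1).
\end{equation}
Let $\Pi_n$ be a point process on $(v_0,\infty)$ which, given $\bar H=(\bar H_1,\dots,\bar H_p)$, is Poisson with intensity $n\lambda_nf$.

\begin{prop}\label{prop:cox}
If $a=a(n)\to\infty$, the total variation distance between the restrictions to $(a,\infty)$ of $\Pi_n$ and of the point process with points $V_1,\dots,V_n$ tends to zero.
\end{prop}
\begin{proof}
Under (N1) we may write $X_j=b\zeta_j+\sqrt{1-b^2}\,\varepsilon_j$ for some $b\in(0,1)$. Here $\{\zeta_j\}$ is stationary standard Gaussian with correlations $\rho_j/b^2$ for $j\ne0$, and $\{\varepsilon_j\}$ is an independent i.i.d.\ standard Gaussian sequence. Under (N2) take $b=1$ and $\zeta_j=X_j$. In both cases
\[
\Theta(a)=\sum_{m\ge0}\frac{b^{2m}\|h_m\|_a^2}{m!}
\]
is finite for $a\ge v_0$: under (N1) because $\|h_m\|_a^2\le m!$, and under (N2) by Parseval's identity. By dominated convergence, $\Theta(a)\to0$.

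Given $\zeta=\{\zeta_j\}$, the $V_j$ are independent. On $(v_0,\infty)$ they have densities $K_jf$, where
\[
K_j=\sum_{m\ge0}\frac{b^mH_m(\zeta_j)h_m}{m!},\qquad \esp\|K_j\|_a^2=\Theta(a).
\]
Indeed, $\esp[H_m(\zeta_j)\mid X_j]=b^mH_m(X_j)$. Hence $\pr(V_j\in E\mid\zeta_j)$ and $\int_EK_jf$ have the same Hermite coefficients for every Borel set $E\subset(v_0,\infty)$.

Put $\tilde H_m=n^{-1}\sum_jb^mH_m(\zeta_j)=\esp[\bar H_m\mid\zeta]$. Conditional independence gives $\esp(\bar H_m-\tilde H_m)^2\le m!/n$. For $m>p$, formula \eqref{eq:var} applied to $\zeta$ gives $\esp\tilde H_m^2\le Cm!\,b^{2m}/n$. Therefore $\bar K=n^{-1}\sum_jK_j$ satisfies
\[
n\,\esp\|\bar K-1-L_n\|_a^2\le C\Theta(a)\to0 .
\]
For fixed values of $\zeta$ and $\bar H$, apply Lemma~\ref{lem:poisson} with $\dd\nu=n\lambda_nf\dd v$ on $(a,\infty)$ and $q_j=K_j/(n\lambda_n)$. In view of \eqref{eq:trunc},
\[
\theta\le\frac2n\sum_j\|K_j\|_a^2=o_P(1),\qquad \Delta\le2n\|\bar K-\lambda_n\|_a^2=o_P(1).
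\]
Averaging over $(\zeta,\bar H)$ and using the convexity of total variation completes the proof.
\end{proof}

The proposition covers the i.i.d.\ sample, with $p=0$ and $\lambda_n=1$. For a configuration with more than $k$ points, let $R=(R_1,\dots,R_k)$ be the excesses of the $k$ largest points over the next one. Otherwise give $R$ an arbitrary fixed value. For the sample $V_1,\dots,V_n$, these are the logarithms of the ratios defining $\dn(k)$.

\begin{lem}\label{lem:transfer}
Let $a'=a'(n)\to\infty$, and let $t=o_P(1)$ be a function of $\bar H$. Suppose that
\begin{equation}\label{eq:count}
k^{-1/2}\Big(n\int_{a'}^\infty\lambda_nf-k\Big)\to\infty\quad\text{in probability}.
\end{equation}
Then
\[
\dn(k)\le\esp\sqrt{1-e^{-\mathcal H_n}}+o(1),\qquad
\mathcal H_n=n\int_{a'}^\infty\Big(\sqrt{\lambda_nf}-\sqrt{f(\cdot-t)}\Big)^2 .
\]
Condition \eqref{eq:count} holds if $\Lambda(a')=2k/n$.
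\end{lem}
\begin{proof}
Let $Q_n$ be the law of $R$ for a Poisson process on $\mathbb R$ with intensity $n\pr(V\in\cdot)$. It is unchanged if the intensity is translated. By Proposition~\ref{prop:cox} at the level where $\Lambda=2k/n$, the law of $R$ for the i.i.d.\ sample is within $o(1)$ of $Q_n$.

Given $\bar H$, the Hellinger affinity of the Poisson processes on $(a',\infty)$ with intensities $n\lambda_nf$ and $nf(\cdot-t)$ is $e^{-\mathcal H_n/2}$. They can thus be coupled so as to differ with probability at most $\sqrt{1-e^{-\mathcal H_n}}$. By \eqref{eq:count} and Chebyshev's inequality, the first has more than $k$ points with probability tending to one. Together with Proposition~\ref{prop:cox}, this proves the bound.

If $\Lambda(a')=2k/n$, H\"older's inequality gives, for small $\epsilon>0$,
\[
\int_{a'}^\infty|L_n|f\le C\max_{m\le p}|\bar H_m|\,\Lambda(a')^{1-\epsilon}=o_P(k/n),
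\]
and \eqref{eq:count} follows.
\end{proof}

We shall bound $\mathcal H_n$ using
\begin{equation}\label{eq:hell}
\Big(\sqrt{\lambda_nf}-\sqrt{f(\cdot-t)}\Big)^2\le2f\,\big(\lambda_n-f(\cdot-t)/f\big)^2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:general}}
\subsubsection{Heuristic}
By Proposition~\ref{prop:cox}, long memory multiplies the intensity of the exceedances by $1+L_n$. A translation by $t$, which the ratios cannot see, multiplies it by about $1+\sum_mt^m\psi_m/m!$. After the best translation there remains a relative perturbation $\Gamma_n(t_n)$. A Poisson process should detect this perturbation exactly when $n\|\Gamma_n(t_n)\|^2_{a_n}$ is not small. The rest of this subsection proves it.

\subsubsection{Smoothness estimates}
Let $\mathcal A$ be the algebra of functions on $(v_0,\infty)$ generated by the $(fh_m)^{(j)}/f$ and by $v\mapsto v$. It contains $1$, the $h_m$ and the $\psi_m$, and it is closed under differentiation. Since $f\ge c_0\Lambda$ forces $\Lambda$ to decay exponentially, $\mathcal A\subset L^r(f\dd v)$ for all $r<\infty$.

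Call $g=g_n$ \emph{admissible} if it lies in a fixed finite dimensional subspace of $\mathcal A$ and its coordinates are bounded by $n^{o(1)}$. The estimates below depend on $g$ only through the subspace and this bound.

\begin{lem}\label{lem:smooth}
For every $\epsilon>0$, the function $f^\epsilon$ is Lipschitz on $(v_0,\infty)$. If $g$ is admissible, then $|g|\le n^{o(1)}$ on the set $\{f\ge n^{-4}\}$ and, uniformly in $a>v_0$,
\begin{equation}\label{eq:interp}
\|g'\|_a+\|\psi_1g\|_a+\sup_{v\ge a}\sqrt{f(v)}\,|g(v)|\le n^{o(1)}(\|g\|_a+n^{-2}).
\end{equation}
\end{lem}
\begin{proof}
Let $g$ range over a bounded subset of the subspace. For each integer $r\ge0$, the function $fg^{2r}$ and its derivative are bounded in $L^1(v_0,\infty)$. Hence $fg^{2r}\le C$, so $f$ is bounded and $|g|\le Cf^{-\epsilon}$. This gives the bound on $\{f\ge n^{-4}\}$. With $g=\psi_1$ it also shows that $(f^\epsilon)'$ is bounded.

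H\"older's inequality gives
\[
\|\psi_1g\|_a^2\le\|g\|_a^{2-2\epsilon}\Big(\int_a^\infty g^2|\psi_1|^{2/\epsilon}f\Big)^\epsilon\le C\|g\|_a^{2-2\epsilon}.
\]
Every derivative of $q=g\sqrt f$ is $\sqrt f$ times an element of $\mathcal A$, so $q$ is bounded in every Sobolev space $W^{j,2}(v_0,\infty)$. We use the interpolation inequality
\[
\|q'\|_{L^2}\le C_j\|q\|_{L^2}^{1-1/j}\|q\|_{W^{j,2}}^{1/j}
\]
on $(a,\infty)$ \cite[Theorem 5.2]{AF}, whose constant does not depend on $a$. Since $g'\sqrt f=q'+\psi_1q/2$, it yields $\|g'\|_a\le C\|g\|_a^{1-\epsilon}$. Next, for $v\ge a$,
\[
f(v)g(v)^2\le\int_a^\infty|(fg^2)'|\le\|g\|_a(\|\psi_1g\|_a+2\|g'\|_a)\le C\|g\|_a^{2-\epsilon}.
\]
To obtain \eqref{eq:interp}, use $x^{1-\epsilon}\le n^{2\epsilon}(x+n^{-2})$. For admissible $g$, apply these bounds to $g$ divided by the bound on its coordinates.
\end{proof}

From now on write $a=a_n$ and $s=n^{-\kappa/4}$. H\"older's inequality gives $\|g\|_a^2\le n^{o(1)}k/n$ for admissible $g$. Since $f(a)=\langle\psi_1,1\rangle_a$, we get
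\begin{equation}\label{eq:hazard}
c_0k/n\le f(a)\le n^{o(1)}k/n,\qquad \|\psi_1\|_a^2\ge c_0^2k/n .
\end{equation}
Thus the projection coefficient $\langle g,\psi_1\rangle_a/\|\psi_1\|_a^2$ of an admissible $g$ is bounded by $n^{o(1)}$.

After division by $\|\psi_1\|_a^2$, the equation defining $t_n$ reads
\[
t+\sum_{m=2}^pc_{m,n}t^m=O_P(n^{-\kappa+o(1)}),\qquad |c_{m,n}|\le n^{o(1)},
\]
where the right side does not depend on $t$. On $[-s,s]$ the left side has derivative $1+o(1)$. So the root exists with probability tending to one, and
\begin{equation}\label{eq:tn}
t_n=O_P(n^{-\kappa+o(1)}),\qquad \cJ=O_P(kn^{-2\kappa+o(1)}).
\end{equation}

Suppose that $k<n^\kappa$. Then $\cJ=o_P(1)$. Lemma~\ref{lem:transfer} with $t=0$ and $\Lambda(a')=2k/n$ has $\mathcal H_n\le2n\|L_n\|_{a'}^2=o_P(1)$, so $\dn(k)\to0$ as well. Passing to subsequences, \emph{we may assume that $k\ge n^\kappa$}. We work on the event, of probability tending to one, on which $|t_n|$ and all $|\bar H_m|$, $m\le p$, are at most $n^{-3\kappa/4}$. We write $\Gamma=\Gamma_n(t_n)$.

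Define $\bar a$ by $\Lambda(\bar a)=n^{-3}$, and let $I=[a-2s,\bar a+2s]$. On $[a,\bar a]$ we have $f\ge c_0n^{-3}$. By Lemma~\ref{lem:smooth}, admissible functions are bounded by $n^{o(1)}$ on $I$, and
\begin{equation}\label{eq:flat}
f(v')/f(v)\to1\quad\text{uniformly for }v,v'\in I\text{ with }|v-v'|\le2s .
\end{equation}
In particular $\Lambda(a-s)\sim k/n$. Also $f(\bar a)=\langle\psi_1,1\rangle_{\bar a}\le n^{-3+o(1)}$, so $\Lambda(\bar a-s)\le n^{-3+o(1)}$. By H\"older's inequality, for admissible $g$,
\begin{equation}\label{eq:far}
n\int_{\bar a-s}^\infty|g|f\to0 .
\end{equation}
By \eqref{eq:interp}, $\|\Gamma\|_{a-s}^2\le\|\Gamma\|_a^2+sn^{o(1)}(\|\Gamma\|_{a-s}+n^{-2})^2$. Hence
\begin{equation}\label{eq:extend}
n\|\Gamma\|_{a-s}^2\le2\cJ+o(1).
\end{equation}
Finally, $\sup_I|L_n|=o(s)$, so $\lambda_n=1+L_n$ on $I$. Taylor's formula and \eqref{eq:flat} then give, on $[a-s,\bar a]$,
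\begin{equation}\label{eq:expansion}
\lambda_nf=f(\cdot-t_n)+f\Gamma+fr_n,\qquad \sup|r_n|\le n^{o(1)}|t_n|^{p+1}=o_P(n^{-1/2}).
\end{equation}

\subsubsection{Upper bound}
Apply Lemma~\ref{lem:transfer} with $a'=a-s$ and $t=t_n$. By \eqref{eq:hazard} and \eqref{eq:flat},
\[
n\int_{a-s}^\infty\lambda_nf\ge k(1+c_0s/2-o(s)).
\]
Since $s\sqrt k\to\infty$, condition \eqref{eq:count} holds. By \eqref{eq:hell} and \eqref{eq:far}--\eqref{eq:expansion}, $\mathcal H_n\le C\cJ+o_P(1)$. Therefore
\[
\dn(k)\le\esp\sqrt{1-e^{-C\cJ}}+o(1).
\]
This proves the ``if'' part of (i) and the ``only if'' part of (ii).

\subsubsection{Lower bound}
By Proposition~\ref{prop:cox} and \eqref{eq:far}, we may compute $R$ from the restriction of $\Pi_n$ to $(a-s,\bar a)$. This changes its law by $o(1)$ in total variation.

\begin{lem}\label{lem:score}
Let $g$ be deterministic and admissible, with $\langle g,\psi_1\rangle_a=0$ and $n\|g\|_a^2\ge n^{\kappa/2}$. Put $w=g/(\sqrt n\|g\|_a)$ and
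\[
S_w=\sum_{i=1}^kw(a+R_i)-n\langle w,1\rangle_a .
\]
Then
\begin{equation}\label{eq:score}
S_w=N_w+n\langle w,\Gamma\rangle_a+(1+\sqrt{\cJ})\,o_P(1),
\end{equation}
where the conditional law of $N_w$ given $\bar H$ converges to $\mathcal N(0,1)$ in probability. For the i.i.d.\ sample, $S_w$ converges weakly to $\mathcal N(0,1)$.
\end{lem}
\begin{proof}
Let $a+\hat t$ be the $(k+1)$th largest point. For $|t|\le s$, let $S(t)$ be the sum of $w(v-t)$ over the points $v>a+t$, and let $M(t)=\esp[S(t)\mid\bar H]$. When $|\hat t|\le s$ we have $S_w=S(\hat t)-n\langle w,1\rangle_a$.

Put $N_w=S(0)-M(0)$. Its conditional variance tends to one, and $\sup_I|w|\le n^{-\kappa/4+o(1)}\to0$. Its conditional cumulants of higher order therefore tend to zero, which gives the asserted normality.

\emph{Step 1: the random level.} By \eqref{eq:far}--\eqref{eq:expansion} and the Cauchy--Schwarz inequality, the conditional mean of the number of points above $a+t$ is
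\[
n\Lambda(a+t-t_n)+O(\sqrt k)\big(\sqrt{\cJ}+o_P(1)\big),\qquad |t|\le s .
\]
The conditional variance is at most $2k$. Moreover $|n\Lambda(a+t-t_n)-k|\ge c_0k|t-t_n|/2$ by \eqref{eq:hazard} and \eqref{eq:flat}. We apply Chebyshev's inequality at $t=t_n\pm xk^{-1/2}(1+\sqrt{\cJ})$ with $x$ large. By \eqref{eq:tn}, these two values lie in $[-s,s]$ with probability tending to one. We obtain
\begin{equation}\label{eq:that}
\hat t-t_n=k^{-1/2}(1+\sqrt{\cJ})\,O_P(1)=O_P(n^{-\kappa/2}).
\end{equation}

\emph{Step 2: the fluctuation.} For $0\le t\le s$,
\begin{multline*}
w(v-t)1_{\{v>a+t\}}-w(v)1_{\{v>a\}}\\
=-w(a)1_{\{a<v\le a+t\}}-\int_0^tw'(v-y)1_{\{v>a+y\}}\dd y ,
\end{multline*}
and there is a similar identity for $t<0$. Integrate against the compensated Poisson process. Use Doob's inequality for the first term, and the variance formula with \eqref{eq:flat} for the second. This gives
\[
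\esp\Big[\sup_{|t|\le s}|S(t)-M(t)-N_w|\Bigm|\bar H\Big]\le C|w(a)|\sqrt{nsf(a)}+Cs\sqrt n\,\|w'\|_a .
\]
Since $\|w\|_a=n^{-1/2}$, the right side is at most $n^{o(1)}\sqrt s\to0$ by \eqref{eq:interp}.

\emph{Step 3: the mean.} We have $M(t)=n\int_a^{\bar a-t}w(v)(\lambda_nf)(v+t)\dd v$. We insert \eqref{eq:expansion} and use $n\int_a^\infty|w|f\le\sqrt k$. By \eqref{eq:far}, the upper limit can be replaced by $\infty$ in the main terms below, at a cost $o(1)$.

First, on the range of integration,
\[
f(v+t-t_n)=f(v)\big\{1-(t-t_n)\psi_1(v)+O(n^{o(1)})(t-t_n)^2\big\}.
\]
Since $\langle w,\psi_1\rangle_a=0$, this term contributes $n\langle w,1\rangle_a+O(n^{o(1)})\sqrt k(t-t_n)^2+o(1)$.

Second, $(f\Gamma)'=f(\Gamma'-\psi_1\Gamma)$. So the term $f\Gamma$ contributes $n\langle w,\Gamma\rangle_a+o(1)$, up to an error at most
\[
Cs\sqrt n\,\|\Gamma'-\psi_1\Gamma\|_{a-s}\le sn^{o(1)}(1+\sqrt{\cJ}).
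\]
Here we used \eqref{eq:flat}, \eqref{eq:interp} and \eqref{eq:extend}.

Third, the term $fr_n$ contributes $o_P(1)$.

These bounds are uniform in $|t|\le s$. By \eqref{eq:that},
\[
n^{o(1)}\sqrt k(\hat t-t_n)^2=(1+\sqrt{\cJ})\,o_P(1),
\]
and \eqref{eq:score} follows. The same argument with $\bar H$ replaced by $0$ treats the i.i.d.\ sample.
\end{proof}

Subtract from each of $h_1,\dots,h_p,\psi_1,\dots,\psi_p$ its projection on $\psi_1$. The residuals are admissible. As $\Gamma$ is orthogonal to $\psi_1$, it is a combination of these residuals with coefficients $O_P(n^{-\kappa+o(1)})$. Diagonalising their Gram matrix by an orthogonal matrix, we get $\Gamma=\sum_ix_ig_i$. The $g_i$ are deterministic, admissible, and orthogonal to each other and to $\psi_1$, and $x_i=O_P(n^{-\kappa+o(1)})$.

The indices with $n\|g_i\|_a^2<n^{\kappa/2}$ contribute $o_P(1)$ to $\cJ$. For the others, of which there are at most $2p$, define $w_i$ as in Lemma~\ref{lem:score} and put $\mu_i=n\langle w_i,\Gamma\rangle_a$. Passing to subsequences, we may assume that their number is constant. Then
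\[
\sum_i\mu_i^2=\cJ+o_P(1),\qquad S_{w_i}=N_{w_i}+\mu_i+(1+\sqrt{\cJ})\,o_P(1).
\]
If $\cJ\to\infty$ in probability, then so does $\max_i|S_{w_i}|$. This function of $R$ is tight for the i.i.d.\ sample, so $\dn(k)\to1$.

If $\dn(k)\to0$, then each $S_{w_i}$ is asymptotically standard normal. The last display shows that $\cJ$ is tight, and hence that
\[
\esp[e^{\mathrm iyS_{w_i}}]=e^{-y^2/2}\,\esp[e^{\mathrm iy\mu_i}]+o(1),\qquad y\in\mathbb R .
\]
Thus $\esp[e^{\mathrm iy\mu_i}]\to1$ for all $y$. So $\mu_i\to0$ and $\cJ\to0$ in probability. This completes the proof of Theorem~\ref{thm:general}.\qed

\subsection{Proof of Theorems \ref{thm:exp} and \ref{thm:rigid}}
When $\sigma(x)=e^{\tau x}$, put $W=\log Z$ on $\{Z>0\}$. Then $f(v)=\tau^{-1}\esp[\phi((v-W)/\tau);Z>0]$, and consequently
\begin{equation}\label{eq:gauss}
h_m=\tau^m\psi_m,\qquad \frac{f(v-\tau t)}{f(v)}=\esp\big[e^{tX-t^2/2}\mid V=v\big].
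\end{equation}

\begin{lem}\label{lem:S}
Assumption {\rm(S)} holds in each of the following cases:
\begin{enumerate}[(a)]
\item $\sigma(x)=e^{\tau x}$ with $\tau>0$, $\pr(Z>0)>0$, and \eqref{eq:PD} holds;
\item $Z$ is Student with $\alpha$ degrees of freedom and $0<\esp[\sigma^{\alpha+\epsilon}(X)]<\infty$ for some $\epsilon>0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By \eqref{eq:gauss}, $(fh_m)^{(j)}/f=(-\tau)^{-j}h_{m+j}$, which has all moments. By \eqref{eq:PD} there is $l>0$ with $\Lambda(v+l)\le\Lambda(v)/4$ for large $v$. Since $\Lambda_0\le2\Lambda$, we get $\Lambda_0(v+l)\le\Lambda(v)/2$. On $[-l/\tau,\infty)$ we have $\phi\ge c(1-\Phi)$ for some $c>0$. Hence
\[
\tau f(v)\ge c\,\pr(V>v,\ W\le v+l)\ge c\Lambda(v)/2 .
\]
(b) Here $f_0(w)=Ce^w(1+e^{2w}/\alpha)^{-(\alpha+1)/2}$, so $|f_0^{(j)}|\le C_jf_0$. As $(fh_m)(v)=\esp[H_m(X)f_0(v-U)]$, we obtain $|(fh_m)^{(j)}|/f\le C_j\esp[\,|H_m(X)|\mid V=\cdot\,]$, which has all moments. Also $f_0\ge c\Lambda_0$ on $[0,\infty)$, so $f(v)\ge c\{\Lambda(v)-\pr(U>v)\}$. Finally $\pr(U>v)=o(\Lambda(v))$, by Markov's inequality and the bound $\Lambda(v)\ge c'e^{-\alpha v}$ for large $v$.
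\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}(i)]
Take $p=1$, and apply Lemma~\ref{lem:transfer} with $\Lambda(a')=2k/n$ and $t=\tau\bar H_1$. By \eqref{eq:gauss} and Jensen's inequality, for real $y$,
\[
\big\|f(\cdot-\tau y)/f-1-yh_1\big\|_{a'}^2\le\esp\big(e^{yX-y^2/2}-1-yX\big)^2=e^{y^2}-1-y^2 .
\]
With \eqref{eq:hell} and \eqref{eq:trunc}, this gives $\mathcal H_n=O_P(n\bar H_1^4)+o_P(1)$. Square summability of $\rho$ implies $\varrho_n=o(n^{-1/2})$. So $n\bar H_1^4=o_P(1)$ by \eqref{eq:var}, and $\dn(k)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}(ii)]
Let $g_m$ be the residual of $\psi_m$ after projection on $\psi_1$ for $\langle\cdot,\cdot\rangle_a$, where $a=a_n$. Then $g_2=\psi_2-c\psi_1$ with $|c|\le n^{o(1)}$, and $\cI(a)=\|g_2\|_a^2\le\|\psi_2\|_a^2\to0$. If $H<3/4$, then $\Sigma_n$ is bounded and part (i) applies. So let $H\ge3/4$, that is, $p\ge2$. By \eqref{eq:gauss},
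\[
\Gamma=\sum_{m=2}^p\frac{\tau^m\bar H_m-t_n^m}{m!}\,g_m .
\]
The equation for $t_n$, with \eqref{eq:orders} and \eqref{eq:tn}, gives $t_n=\tau\bar H_1+O_P(n^{-2\kappa+o(1)})$. Thus the coefficient of $g_2$ is $\tau^2\delta_n/2+O_P(n^{-3\kappa+o(1)})$, and the other coefficients are $O_P(n^{-3\kappa+o(1)})$.

It remains to compare $g_m$ with $g_2$. The operator $\mathcal Dg=\psi_1g-g'$ preserves admissibility and satisfies $\mathcal D\psi_m=\psi_{m+1}$. Hence
\[
\psi_m-c^{m-1}\psi_1=\sum_{j=0}^{m-2}c^{m-2-j}\mathcal D^jg_2 .
\]
Iterating \eqref{eq:interp}, we find
\[
\|g_m\|_a\le\|\psi_m-c^{m-1}\psi_1\|_a\le n^{o(1)}(\|g_2\|_a+n^{-2}).
\]
Since $n^{-3\kappa+o(1)}=o(\sqrt{\Sigma_n/n})$, it follows that
\begin{equation}\label{eq:Gamma2}
\sqrt n\,\big\|\Gamma-\tfrac12\tau^2\delta_ng_2\big\|_a=\big(1+\sqrt{\Sigma_n\cI(a)}\big)\,o_P(1).
\end{equation}
By Lemma~\ref{lem:delta}, $\cJ$ tends in probability to zero, or to infinity, exactly when $\Sigma_n\cI(a_n)$ does. Theorem~\ref{thm:general} and Lemma~\ref{lem:S} give the two equivalences.

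The function $\cI$ is nonincreasing, and it is positive. Indeed, $f$ is real analytic, so $f''+cf'=0$ on a half-line would imply the same equation on $\mathbb R$, where it has no nonzero integrable solution. If $\Sigma_n\to\infty$, we can therefore let $k/n\to0$ so slowly that $\cI(a_n)\ge\Sigma_n^{-1/2}$ for large $n$. Then $\dn(k)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Replacing $X$ by $-X$ if necessary, assume that $\sigma$ is nondecreasing. In view of Theorem~\ref{thm:exp}, it suffices to show that $\log\sigma$ is affine if $\dn(k)\to0$ for all intermediate $k$.

Put $\cI_1(a)=\min_c\|h_1-c\psi_1\|_a^2$. By \eqref{eq:orders} and \eqref{eq:tn},
\[
\sqrt{\cJ/n}=|\bar H_1|\sqrt{\cI_1(a_n)}+O_P(n^{-2\kappa+o(1)}).
\]
If $\cI_1$ were positive on a half-line, we could choose $k$ with $\cI_1(a_n)\ge1/\log n$ for large $n$. Then $\cJ\to\infty$, contradicting Theorem~\ref{thm:general}. So $h_1=c\psi_1$ on a half-line for some $c$, that is,
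\[
\esp[Xf_0(v-U)]=-c\,\esp[f_0'(v-U)] .
\]
Since $f_0$ is bounded and analytic in the strip $|\operatorname{Im}w|<\pi/4$, this identity holds for all real $v$. The Fourier transform of $f_0$ is real analytic and not identically zero. Taking Fourier transforms thus gives $\esp[Xe^{\mathrm iyU}]=\mathrm icy\,\esp[e^{\mathrm iyU}]$ for all $y$. Hence $\esp[X\varphi(U)]=c\,\esp[\varphi'(U)]$ for all $\varphi\in C_c^\infty(\mathbb R)$.

Let $G$ be the distribution function of $U$. By monotonicity, $\esp[X;U>y]=\phi(\Phi^{-1}(G(y)))$, so
\[
\int\varphi'(y)\,\phi(\Phi^{-1}(G(y)))\dd y=c\int\varphi'(y)\dd G(y).
\]
The measure $c\dd G-\phi(\Phi^{-1}(G))\dd y$ is therefore a multiple of Lebesgue measure. It is zero, because its mass on $[y,y+1]$ tends to zero as $y\to\infty$. As $U$ is not constant, $c>0$. Thus $G$ is continuously differentiable, and $\Phi^{-1}(G)$ has derivative $1/c$ on the interval $\{0<G<1\}$. This interval must then be $\mathbb R$. So $U$ is Gaussian, and the monotone function $\log\sigma$ is affine.
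\end{proof}

\subsection{Second order regular variation}\label{sec:examples}
\begin{proof}[Proof of Theorem \ref{thm:SO}]
Put $\omega(w)=\eta^*(e^w)$, so that $f_0(w)=(\alpha-\eta(e^w))\Lambda_0(w)$. Fix $\epsilon'\in(0,\epsilon/2)$. By Potter's bounds \cite[Theorem 1.5.6]{BGT} and monotonicity, for $v\ge0$ and real $y$,
\[
\Lambda_0(v-y)\le C\Lambda_0(v)e^{(\alpha+\epsilon')y_+},\qquad
\omega(v-y)\le C\omega(v)e^{(\alpha\beta+\epsilon')y_+}.
\]
Inserting these bounds in the identity
\[
\Lambda_0(v-y)-e^{\alpha y}\Lambda_0(v)=-\int_0^ye^{\alpha(y-t)}\eta(e^{v-t})\Lambda_0(v-t)\dd t ,
\]
we obtain
\begin{multline*}
|\Lambda_0(v-y)-e^{\alpha y}\Lambda_0(v)|+|f_0(v-y)-\alpha e^{\alpha y}\Lambda_0(v)|\\
\le C\omega(v)\Lambda_0(v)e^{(\alpha(1+\beta)+2\epsilon')y_+}.
\end{multline*}
This remains true for $y=-\infty$. Take $y=U$ and put $J_m=\esp[H_m(X)\sigma^\alpha(X)]$. By H\"older's inequality,
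\[
\Lambda=\Lambda_0\,(J_0+O(\omega)),\qquad fh_m=\alpha\Lambda_0\,(J_m+O(\omega)).
\]
Thus $f/\Lambda=\alpha+O(\omega)$ and $h_m=J_m/J_0+O(\omega)$. Also, for large $v$, $K(X,v)=f_0(v-U)/f(v)\le Ce^{(\alpha+\epsilon')U_+}$. So the moment of order $2\alpha+\epsilon$ implies (N2).

Let $\Lambda(a')=2k/n$, and define $t$ by
\[
e^{\alpha t}=1+\sum_{m=1}^p\frac{\bar H_mJ_m}{m!\,J_0}.
\]
This is possible with probability tending to one, and $t=O_P(\sqrt{\varrho_n})$. Uniformly on $(a',\infty)$,
\[
\lambda_n=e^{\alpha t}+\omega(a')\,O_P(\sqrt{\varrho_n}),\qquad f(\cdot-t)/f=e^{\alpha t}+\omega(a')\,O_P(1).
\]
In case (ii) we have $|f_0'+\alpha f_0|\le C\omega\Lambda_0$, and Potter's bounds give $|f'+\alpha f|\le C\omega f$ on a half-line. The second estimate then improves to $e^{\alpha t}+\omega(a')O_P(|t|)$.

By regular variation, $\omega(a')\le C\eta^*(u_n)$. So \eqref{eq:hell} gives $\mathcal H_n=O_P(k\eta^*(u_n)^2)$ in case (i) and $\mathcal H_n=O_P(k\varrho_n\eta^*(u_n)^2)$ in case (ii). Lemma~\ref{lem:transfer} concludes the proof.
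\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bias}]
For exponential volatility,
\begin{equation}\label{eq:deriv}
\Lambda^{(j)}(v)=(-\tau)^{-j}\,\esp[H_j(X)\Lambda_0(v-\tau X)] .
\end{equation}
Since $\Lambda_0\le2\Lambda$, Potter's bounds give $|\Lambda^{(j)}(v)|\le C_j\Lambda(v)$ for $v\ge0$. Hence the functions
\[
t\mapsto\Lambda(v+t)/\Lambda(v)-e^{-\alpha t},\qquad 0\le t\le\log2,
\]
have derivatives of every order bounded uniformly in $v\ge0$. The functions themselves are bounded by $A(e^v)$, which tends to zero. The Landau--Kolmogorov inequality $\|g^{(j)}\|_\infty\le C\|g\|_\infty^{1-j/r}\|g\|_{C^r}^{j/r}$ on this interval, with $r$ large, yields
\begin{equation}\label{eq:vonMises}
\Lambda^{(j)}(v)/\Lambda(v)=(-\alpha)^j+O\big(A(e^v)^{1-\epsilon/2}\big).
\end{equation}
So far we have used only the regular variation of $\bar F$. It follows that
\[
\cI(a_n)\le\|\psi_2-\alpha\psi_1\|_{a_n}^2\le C(k/n)A(u_n)^{2-\epsilon},
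\]
and Theorem~\ref{thm:exp}(ii) applies. If $\sqrt kA(u_n)$ is bounded, then $\Sigma_n\cI(a_n)\le Ck^{\epsilon/2}\Sigma_n/n$. This tends to zero for small $\epsilon$, because $\Sigma_n/n$ decays like a power of $n$.
\end{proof}

\begin{proof}[Verification of the examples]
In both examples $\Lambda(v)=Ce^{-\alpha v}$ for large $v$. In (a), this is because the sine terms cancel, by the choice of $x_0$. So $\psi_m=\alpha^m$ and
\[
\cJ=k\,\var\big(L_n(V)\mid V>a_n\big),
\]
where the variance is taken over $V$ with $\bar H$ held fixed.

(a) Condition (N2) holds because $\sigma$ takes only two values. The noise satisfies (SO) and the bound on $\eta'$, with $\eta^*(z)=(1+z)^{-\alpha\beta}$. For $m\ge1$ and large $v$, we have $h_m=\esp[H_m(X);X>x_0]\,\chi$, where
\[
\chi(v)=\frac{f_0(v-1)-f_0(v)}{f(v)}=c_3+c_4e^{-\alpha\beta v}\sin(\pi v+c_5),\qquad c_4\ne0 .
\]
Thus (S) holds, and $\var(\chi(V)\mid V>a)\asymp e^{-2\alpha\beta a}$ by periodicity of the sine. Since $\esp[X;X>x_0]\ne0$, \eqref{eq:orders} shows that $\cJ$ is of exact order $k\rho_n(k/n)^{2\beta}$ in probability. Theorem~\ref{thm:general} gives the equivalence.

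If this order tends to infinity, apply Lemma~\ref{lem:score} with $g=\chi-\esp[\chi(V)\mid V>a_n]$. It shows that $|S_w|\to\infty$ in probability. The total variation of $w$ on $(a_n,\infty)$ is $O(k^{-1/2})$, so integration by parts gives $|S_w|\le C\sqrt k\|\hat T_n-T\|_\infty$.

(b) Here $h_m(v)=H_m(x(v))$, where $1-\Phi(x(v))=e^{-\alpha v}$. We have $x'=\alpha r(x)$, where $r=(1-\Phi)/\phi$ is bounded on $(0,\infty)$ and satisfies $r'(x)=xr(x)-1$. All derivatives of $h_m$ are therefore polynomials in $x$ and $r(x)$, and (S) holds. Moreover
\[
\var(X\mid X>x(a_n))\sim x(a_n)^{-2}\sim\frac1{2\log(n/k)} .
\]
By \eqref{eq:orders}, the terms with $m\ge2$ contribute $O_P(n^{-2\kappa+o(1)})$ to $\sqrt{\cJ/k}$. So $\cJ$ is of exact order $k\rho_n/\log(n/k)$ in probability, and Theorem~\ref{thm:general} applies.
\end{proof}

\subsection{Proof of Corollary \ref{cor:weak} and Theorem \ref{thm:Hill}}
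\begin{proof}[Proof of Corollary \ref{cor:weak}]
It suffices to treat the i.i.d.\ sample, for which we recall the classical argument. Its $(k+1)$th largest point $\hat a$ satisfies $\hat a-a_n=O_P(k^{-1/2})$. Given $\hat a$, the $R_i$ are the ordered values of $k$ i.i.d.\ variables with survival function $t\mapsto\Lambda(\hat a+t)/\Lambda(\hat a)$. Since $f/\Lambda\to\alpha$, uniformly in $t\ge0$,
\[
\frac{\Lambda(\hat a+t)}{\Lambda(\hat a)}=\big(1+o_P(k^{-1/2})\big)\frac{\Lambda(a_n+t)}{\Lambda(a_n)} .
\]
These survival functions converge to $e^{-\alpha t}$ and are dominated by $e^{-\alpha t/2}$. Donsker's and Lyapunov's theorems, applied conditionally, give the two limits. The last assertion follows from Theorem~\ref{thm:exp}(i) and \eqref{eq:vonMises}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hill}]
Let $\alpha'=\alpha(1+\beta)$ and
\[
P(v)=c_1e^{\alpha^2\tau^2/2-\alpha v},\qquad Q(v)=c_2e^{\alpha'^2\tau^2/2-\alpha'v}.
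\]
The function $\Lambda_0(w)-c_1e^{-\alpha w}-c_2e^{-\alpha'w}$ is $O(e^{-\alpha'w})$ on $\mathbb R$ and $o(e^{-\alpha'w})$ as $w\to\infty$. By \eqref{eq:deriv} and dominated convergence,
\begin{equation}\label{eq:PQ}
(-1)^j\Lambda^{(j)}=\alpha^jP+(\alpha'^j+o(1))Q,\qquad j\ge0 .
\end{equation}
Hence $\psi_1\to\alpha$ and $\psi_2/\psi_1=\alpha+(c+o(1))e^{-\alpha\beta v}$ for some $c\ne0$. This gives $\cI(a_n)\asymp(k/n)^{1+2\beta}$. Since $\Sigma_n\asymp n\rho_n^2$, the first claim follows from Theorem~\ref{thm:exp}(ii).

Now let $k\rho_n^2(k/n)^{2\beta}\to\infty$. Then $k\ge n^\kappa$ for large $n$. With $a=a_n$, take $g(v)=v-a-\Lambda(a)/f(a)$. This function is admissible, because $a=O(\log n)$, and $n\|g\|_a^2\sim\gamma^2k$. Integration by parts gives
\[
\langle g,\psi_1\rangle_a=0,\qquad \langle g,\psi_2\rangle_a=\frac{\Lambda'(a)^2-\Lambda(a)\Lambda''(a)}{f(a)} .
\]
The statistic of Lemma~\ref{lem:score} is $S_w=k(\hat\gamma_n-\gamma_n)/(\sqrt n\|g\|_a)$. By \eqref{eq:score} and \eqref{eq:Gamma2}, when $R$ is computed from $\Pi_n$,
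\[
\hat\gamma_n-\gamma_n=\frac{\tau^2\delta_n}2\,\frac{\langle g,\psi_2\rangle_a}{\Lambda(a)}+O_P(k^{-1/2})+o_P\big(\rho_n(k/n)^\beta\big).
\]
From \eqref{eq:PQ},
\[
\frac{\langle g,\psi_2\rangle_a}{\Lambda(a)}\sim-\alpha\beta^2\,\frac{Q(a)}{P(a)},\qquad
\gamma_n-\gamma\sim-\frac{\beta}{\alpha(1+\beta)}\,\frac{Q(a)}{P(a)} .
\]
Finally $|Q(a)/P(a)|\asymp(k/n)^\beta$ and $k^{-1/2}=o(\rho_n(k/n)^\beta)$. Dividing by $\rho_n(\gamma_n-\gamma)$ gives the stated limit.
\end{proof}

\end{document}
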